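\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ub}{\underline{u}}
\newcommand{\app}{u^{\rm app}}

\begin{document}

\title{The Neumann numerical boundary condition \\ for nonlinear hyperbolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
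\maketitle

\begin{abstract}
In this article, we identify the limit of finite difference schemes for quasilinear hyperbolic systems when all the unknowns are extrapolated at an artificial boundary. The space dimension, the stencil and the order of extrapolation are arbitrary, and some characteristics may enter the domain. We assume that the scheme is dissipative and that waves with a tangential wave vector carry energy out of the domain, as they do for the compressible Euler equations at a subsonic outflow. The numerical solutions then converge in $\ell^\infty$ to the solution of a boundary value problem of Neumann type, for as long as that solution is regular, and we prove that this problem is well-posed. For the usual schemes with copied ghost cells, the limit boundary condition is that of Hedstrom and Thompson. Our outflow condition is necessary and sufficient for the stability estimate, and the limit problem can be ill-posed without it. The proofs rely on the energy method.
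\end{abstract}

\section{Introduction}

The simplest way of closing a finite difference scheme at an artificial boundary is to copy the last interior value into the ghost cells, or more generally to extrapolate it. In gas dynamics this is commonly done for all the unknowns, whatever the direction of the characteristics \cite{leveque}. For a transport equation with an outgoing velocity there is no doubt about the expected limit, since the equation needs no boundary condition. Systems are different. At a subsonic outflow one acoustic characteristic enters the domain, so the differential equations need a boundary condition, while the scheme is given no boundary data. One must then find out which problem, if any, is being solved.

The stability of extrapolation for outgoing transport equations goes back to Kreiss \cite{kreiss}, Goldberg \cite{goldberg} and Goldberg and Tadmor \cite{gt}. Coulombel and Lagouti\`ere \cite{cl} gave a proof by the energy method, obtained convergence in $\ell^\infty$, and named multidimensional systems as a goal for their approach. Their work was continued in \cite{bnstc} for high order schemes and in \cite{bc} for the two-dimensional scalar Lax-Wendroff scheme. These results concern linear equations whose characteristics are outgoing. When one characteristic is incoming, the Uniform Kreiss-Lopatinskii Condition of \cite{gks} fails, because constants satisfy the numerical boundary condition. Michelson's convergence theorem for strongly stable quasilinear schemes \cite{michelson} is then not available. The closest nonlinear result we know of is for the parabolic analogue. Gu\`es, M\'etivier, Williams and Zumbrun \cite{gmwz} showed that a viscous Neumann condition leads to a hyperbolic problem with a Neumann condition, and they justified the limit for quasilinear systems whose characteristics are all incoming. On the side of applications, Hedstrom \cite{hedstrom} and Thompson \cite{thompson} proposed to set to zero the incoming components of the normal derivative. This condition is the basis of the widely used method of Poinsot and Lele \cite{pl}. Conditions of this type have been studied on linearized equations by normal modes, see for instance \cite{giles}, but we are not aware of a well-posedness result for the nonlinear multidimensional problem.

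Our goal is to treat quasilinear systems in any dimension, with incoming and outgoing characteristics together. We find that the relevant notion of outflow does not bear on all the characteristics. It bears only on the waves whose wave vector is \emph{parallel} to the boundary. Under this condition we prove that the Neumann problem is well-posed without loss of derivatives, and that dissipative schemes converge to its solution. In particular, for the compressible Euler equations at a subsonic outflow, copying the ghost cells in a Lax-Friedrichs or Roe type scheme computes the solution of Thompson's problem. To our knowledge this is the first convergence result of this kind.

The proof starts from the observation of \cite{cl} that a normal difference of the solution satisfies a Dirichlet condition, and we estimate this difference by extending it by zero as in \cite{cg}. With variable coefficients, this estimate involves tangential derivatives of the same order, whose energy flux through the boundary has no sign. Our main new step is to control this flux by means of the equation \emph{restricted to the boundary}. We use for this a compensating matrix, a device that we borrow from the theory of partially dissipative systems \cite{sk}. The passage from linear stability to nonlinear convergence follows Strang \cite{strang}, with numerical boundary layers as in \cite{gs,chg}.

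The article is organized as follows. Section \ref{sect:2} contains the assumptions and the main results. The limit problem is studied in Section \ref{sect:3}, and the stability of the scheme in Section \ref{sect:4}. Convergence is proved in Section \ref{sect:5}, and Section \ref{sect:6} shows what happens without the outflow condition. (The discrete boundary layer equation is solved in Appendix \ref{appA}.)

\section{Main results}
\label{sect:2}

Let $d \ge 1$, $\T:=\R/2\pi\Z$ and $\Omega:=(-\infty,0)\times\T^{d-1}$. Points of $\Omega$ are written $x=(x_1,y)$, and we set $\Omega_t:=(0,t)\times\Omega$ and $\Sigma_t:=(0,t)\times\T^{d-1}$. We consider the system:
\begin{equation}
\label{system}
\partial_t u+\sum_{i=1}^d A_i(u)\,\partial_i u=0 \, ,\quad t\ge 0 \, ,\quad x\in\Omega \, ,\qquad u(0,\cdot)=u_0 \, ,
\end{equation}
where $u$ takes its values in an open set $\U\subset\R^N$.

\begin{assumption}[Symmetrizability]
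\label{as:system}
The real matrices $A_i$ are smooth on $\U$. There is a smooth symmetric positive definite matrix $S$ on $\U$ such that every $S\,A_i$ is symmetric.
\end{assumption}

For $\eta=(\eta_2,\dots,\eta_d)\in\R^{d-1}$ we write $A(u,\eta):=\sum_{i\ge2}\eta_i\,A_i(u)$.

\begin{definition}
\label{def:outflow}
A state $u\in\U$ is an \emph{outflow state} if $A_1(u)$ is invertible and if
\begin{equation}
\label{outflow}
\langle S(u)\,A_1(u)\,{\bf r},{\bf r}\rangle>0 \quad \text{for every $\eta\neq0$ and every eigenvector ${\bf r}$ of $A(u,\eta)$.}
\end{equation}
The set of outflow states, which is open, is denoted $\U_b$.
\end{definition}

Condition \eqref{outflow} is empty if $d=1$. It holds if all the eigenvalues of $A_1$ are positive, but it is much weaker. Consider the compressible Euler equations for $d\ge2$, with pressure ${\sf p}$, velocity ${\sf v}$, entropy ${\sf s}$, density $\rho$ and sound speed ${\sf c}$. In the unknowns $({\sf p},{\sf v},{\sf s})$ we can take $S={\rm diag}\,(1/(\rho\,{\sf c}^2),\rho\,I,1)$, and for ${\bf r}=(\dot{\sf p},\dot{\sf v},\dot{\sf s})$ we find
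$$
\langle S\,A_1\,{\bf r},{\bf r}\rangle={\sf v}_1\,\langle S\,{\bf r},{\bf r}\rangle+2\,\dot{\sf p}\,\dot{\sf v}_1 \, .
$$
The acoustic eigenvectors of $A(u,\eta)$ have $\dot{\sf v}_1=0$ and the other ones have $\dot{\sf p}=0$. Hence $\U_b=\{{\sf v}_1>0,\ {\sf v}_1\neq{\sf c}\}$, which contains all subsonic outflows. The definition is invariant under a change of unknowns, so conservative variables may be used as well.

We now describe the scheme. The space step is $h=2\pi/J$ with $J$ a large integer. The time step is $\Delta t=\lambda\,h$ with $\lambda>0$ fixed, and $t^n:=n\,\Delta t$. The grid is $h\Z\times(h\Z/2\pi\Z)^{d-1}$. For a grid function $w$ and $j\in\Z$, we call $w_j:=w(j\,h,\cdot)$ the \emph{row} of index $j$. The interior rows are those with $j\le0$. On these rows the scheme reads:
\begin{equation}
\label{scheme}
u^{n+1}(x)=G\big((u^n(x+h\,\ell))_{\ell\in\{-p,\dots,p\}^d}\big) \, ,\qquad u^0(x)=u_0(x) \, ,
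\end{equation}
where $p\ge1$ is arbitrary. The function $G$ is smooth near the constant configurations $(u,\dots,u)$, $u\in\U$. We let $a_\ell(u)$ denote its derivative with respect to the argument of index $\ell$ at such a configuration, and we set $Q(u,\xi):=\sum_\ell a_\ell(u)\,\ee^{\ii\,\ell\cdot\xi}$.

\begin{assumption}[Consistency and dissipativity]
\label{as:scheme}
For all $u\in\U$ there holds
\begin{equation}
\label{consist}
G(u,\dots,u)=u \, ,\qquad \sum_\ell \ell_i\,a_\ell(u)=-\lambda\,A_i(u) \quad (i=1,\dots,d) \, .
\end{equation}
Moreover, there is an integer $r\ge1$ and, for each compact subset $K$ of $\U$, a constant $c>0$ such that
\begin{equation}
\label{dissip}
\forall\,u\in K \, ,\quad \forall\,\xi\in[-\pi,\pi]^d \, ,\quad Q(u,\xi)^*\,S(u)\,Q(u,\xi)\le S(u)-c\,|\xi|^{2r}\,I \, .
\end{equation}
\end{assumption}

The first relation in \eqref{consist} gives $\sum_\ell a_\ell=I$. As an example, take a system of conservation laws and a smooth three point flux in each direction, with viscosity matrices $M_i$. If $\epsilon_i$ is the $i$-th basis vector, the nonzero coefficients are
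$$
a_0=I-\lambda\,\sum_i M_i \, ,\qquad a_{\pm\epsilon_i}=\frac{\lambda}{2}\,(M_i\mp A_i) \, .
$$
Assume that the corresponding matrices $S\,a_\ell$ are symmetric positive definite. This is the case, under a CFL condition, for the Lax-Friedrichs (Rusanov) flux and for the Roe flux with a smooth entropy fix, for which $M_i=\varphi(A_i)$ with $\varphi(\sigma)>|\sigma|$. Then \eqref{dissip} holds with $r=1$, because
$$
\langle S\,w,w\rangle-\langle S\,Q\,w,Q\,w\rangle=\sum_\ell\big\langle S\,a_\ell\,(\ee^{\ii\,\ell\cdot\xi}w-Q\,w),\ee^{\ii\,\ell\cdot\xi}w-Q\,w\big\rangle \, .
$$
Larger values of $r$ accommodate high order schemes with an artificial dissipation.

We set $\delta_iw(x):=w(x)-w(x-h\,\epsilon_i)$ and $D_i:=\delta_i/h$. Given an integer $q\ge1$ (called $k_b$ in \cite{cl}), the ghost rows are determined by the Neumann numerical boundary condition:
\begin{equation}
\label{neumann}
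(\delta_1^q\,u^n)_j=0 \, ,\quad j=1,\dots,p \, .
\end{equation}
It is imposed on all the components of $u^n$. For $q=1$, the last interior row is copied.

To describe the limit, we set $\overline a_l(u):=\sum_{\ell_1=l}a_\ell(u)$ for $|l|\le p$. We let $\CC(u)$ be the set of vectors $w\in\R^N$ for which there exists a sequence $(V_j)_{j\in\Z}$ with
\begin{equation}
\label{defC}
V_j=0 \quad (j\ge1) \, ,\qquad V_j=\sum_{l=-p}^p\overline a_l(u)\,V_{j+l} \quad (j\le0) \, ,\qquad \sum_{j\le0}|V_j-w|^2<+\infty \, .
\end{equation}
Spaces of this kind arise in the study of Dirichlet boundary layers \cite{gs,chg}. The following lemma is proved in Appendix \ref{appA}.

\begin{lemma}
\label{lem:C}
The subspace $\CC(u)$ depends smoothly on $u\in\U_b$. Its dimension is the number of positive eigenvalues of $A_1(u)$, and $S(u)\,A_1(u)$ is positive definite on it. If the matrices $\overline a_l(u)$ commute with $A_1(u)$, then $\CC(u)$ is spanned by the eigenvectors of $A_1(u)$ with positive eigenvalues.
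\end{lemma}

The limit problem consists of \eqref{system} and of the boundary condition:
\begin{equation}
\label{limitbc}
\partial_1^q u(t,0,y)\in\CC\big(u(t,0,y)\big) \, .
\end{equation}
As is customary with artificial boundaries, the initial perturbation lies away from the boundary:
\begin{equation}
\label{data}
u_0\in\ub+H^\infty(\Omega) \, ,\quad \ub\in\U \, ,\quad u_0(\Omega)\subset\U \, ,\quad \text{$u_0$ equals a constant $u_*\in\U_b$ near $\partial\Omega$.}
\end{equation}
We call \emph{regular solution} on $[0,T]$ a solution $u\in\ub+H^\infty(\Omega_T)$ to \eqref{system}, \eqref{limitbc} such that $u(\overline{\Omega_T})\subset\U$ and $u(t,0,y)\in\U_b$ for all $(t,y)\in\overline{\Sigma_T}$. Our main results are the following two theorems.

\begin{theorem}
\label{thm:wp}
Let Assumptions \ref{as:system} and \ref{as:scheme} hold, let $q\ge1$ and let $u_0$ satisfy \eqref{data}. There is a maximal time $T^*\in(0,+\infty]$ such that \eqref{system}, \eqref{limitbc} has a regular solution on $[0,T]$ for all $T<T^*$, and this solution is unique. If $T^*$ is finite, then $u\notin W^{q,\infty}(\Omega_{T^*})$, or $u$ does not remain in a compact subset of $\U$, or its trace does not remain in a compact subset of $\U_b$. If $u_0=\ub+\eps\,\phi$ with $\ub\in\U_b$ and a fixed $\phi\in H^\infty(\Omega)$ that vanishes near $\partial\Omega$, then $T^*\to+\infty$ as $\eps\to0$.
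\end{theorem}

\begin{theorem}
\label{thm:main}
Under the same assumptions, let $T<T^*$. There exist $h_0>0$ and $C>0$ such that for $h\le h_0$, the solution to \eqref{scheme}, \eqref{neumann} is defined for all $t^n\le T$ and satisfies:
\begin{equation}
\label{rate}
\sup_{t^n\le T}\ \sup_{x_1\le0}\ |u^n(x)-u(t^n,x)|\le C\,h \, ,
\end{equation}
where $x$ runs over the grid. If all the eigenvalues of $A_1(u)$ are positive on the boundary and if the scheme is accurate of order $k$, then $h$ can be replaced with $h^{\min(k,q)}$ in \eqref{rate}.
\end{theorem}

Accuracy of order $k$ means here that smooth solutions to \eqref{system} satisfy \eqref{scheme} up to $O(h^{k+1})$. For the Euler equations at a subsonic outflow, with $q=1$ and any of the fluxes $M_i=\varphi(A_i)$ above, \eqref{limitbc} is Thompson's condition:
$$
\partial_1{\sf p}-\rho\,{\sf c}\,\partial_1{\sf v}_1=0 \, .
$$
In general the limit depends on the scheme. For a three point flux, solving \eqref{defC} shows that $\CC$ is spanned by the eigenvectors of $M_1^{-1}A_1$ with positive eigenvalues. Theorem \ref{thm:main} also shows that, in the presence of incoming characteristics, refining the grid does not make the boundary transparent, unless the solution to the Cauchy problem happens to satisfy \eqref{limitbc}.

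The proof of Theorem \ref{thm:wp} uses only the first two properties of $\CC$ stated in Lemma \ref{lem:C}. It therefore applies to Thompson's condition without reference to any scheme. We shall see in Section \ref{sect:6} that \eqref{outflow} is necessary for the estimates on which both theorems rest. We make no claim about shocks reaching the boundary, about corners, or about inflow boundaries for $d\ge2$.

\section{Preliminary analysis of the limit problem}
\label{sect:3}

In this section, $\|\cdot\|$ is the norm of $L^2(\Omega)$. The norm and the scalar product of $L^2(\T^{d-1})$ are $|\cdot|_\partial$ and $\langle\cdot,\cdot\rangle_\partial$, and they are applied to traces on $\{x_1=0\}$. We set $\Lambda:=(1-\Delta_y)^{1/2}$ and $|w|_{1/2}:=|\Lambda^{1/2}w|_\partial$. Integration in $x_1$ gives:
\begin{equation}
\label{trace}
|w|_{1/2}^2\le2\,\|\partial_1w\|\,\|\Lambda\,w\| \, .
\end{equation}
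We fix $T>0$ and compact sets $K\subset\U$, $K_b\subset\U_b$.

\subsection{An inequality on the boundary}

The next lemma is the only place where \eqref{outflow} is used. It says that an approximate solution to the tangential part of the system has a positive mean energy flux. It will serve for both the continuous and the discrete problems.

\begin{lemma}
\label{lem:key}
Let $d\ge2$ and let $a:\Sigma_T\to K_b$ be Lipschitz continuous. There exist $c,C>0$, depending only on $T$, $K_b$ and the Lipschitz constant of $a$, such that for all $t\le T$ and $w\in H^1(\Sigma_t)$:
\begin{equation}
\label{key}
c\int_0^t|\nabla_yw|_\partial^2\le\int_0^t\sum_{i\ge2}\langle(SA_1)(a)\,\partial_iw,\partial_iw\rangle_\partial
+C\,\Big(|w(0)|_{1/2}^2+|w(t)|_{1/2}^2+\int_0^t|w|_\partial^2+|f|_\partial^2\Big) \, ,
\end{equation}
where $f:=\partial_tw+\sum_{i\ge2}A_i(a)\,\partial_iw$.
\end{lemma}

\begin{proof}
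Let $u\in K_b$ and let $\omega\in\R^{d-1}$ be a unit vector. We claim that there is a Hermitian matrix $M$ such that, for some $c>0$:
\begin{equation}
\label{compens}
\forall\,{\bf r}\in\C^N \, ,\quad \langle SA_1{\bf r},{\bf r}\rangle+2\,{\rm Re}\,\langle M\,{\bf r},\ii\,A(u,\omega)\,{\bf r}\rangle\ge c\,|{\bf r}|^2 \, .
\end{equation}
After a linear change of variables we can assume $S(u)=I$. Let $A:=A(u,\omega)=\sum_k\sigma_k\,\Pi_k$ be the spectral decomposition, with distinct $\sigma_k$, and set
$$
M:=\sum_{k\neq k'}\frac{\Pi_k\,A_1\,\Pi_{k'}}{\ii\,(\sigma_k-\sigma_{k'})} \, .
$$
The matrix of the form in \eqref{compens} is $A_1+\ii\,(MA-AM)=\sum_k\Pi_kA_1\Pi_k$, and it is positive definite by \eqref{outflow}. This proves the claim. The same $M$ works in a neighborhood of $(u,\omega)$. By compactness, we can thus choose $M$ bounded and $c$ independent of $(u,\omega)$.

Assume first that $a$ is a constant $u$. For $\eta\in\Z^{d-1}\setminus\{0\}$, the Fourier coefficient of $w$ satisfies $\partial_t\widehat w+\ii\,A(u,\eta)\,\widehat w=\widehat f$. We apply \eqref{compens} with $\omega=\eta/|\eta|$ and multiply by $|\eta|^2$:
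$$
c\,|\eta|^2\,|\widehat w|^2\le|\eta|^2\,\langle SA_1\widehat w,\widehat w\rangle+2\,|\eta|\,{\rm Re}\,\langle M\,\widehat w,\widehat f\rangle-|\eta|\,\frac{\rm d}{{\rm d}t}\langle M\,\widehat w,\widehat w\rangle \, .
$$
Integrating, summing over $\eta$ and using Young's inequality, we get \eqref{key} with constants that are uniform in $u\in K_b$.

In general, let $\eps>0$. Choose finitely many smooth functions $\psi_k(t,y)$ with $\sum_k\psi_k^2=1$, such that $a$ is within $\eps$ of a constant $u_k\in K_b$ on the support of $\psi_k$. We apply the previous case to $\psi_kw$ and $u_k$, and sum over $k$. Replacing $u_k$ with $a$ and commuting derivatives with $\psi_k$ produces errors that are bounded by the integral of $C\,\eps\,|\nabla_yw|_\partial^2+C_\eps\,|w|_\partial^2$, where $C$ does not depend on $\eps$. Multiplication by $\psi_k$ is bounded on $H^{1/2}$, so \eqref{key} follows for $\eps$ small.
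\end{proof}

\subsection{Energy estimates}

Let $a\in\ub+H^\infty(\Omega_T)$ take its values in $K$ and its boundary values in $K_b$. We set $L_a:=\partial_t+\sum_iA_i(a)\,\partial_i$, and we let $\pi(u)$ be the orthogonal projector onto $\CC(u)^\perp$. By Lemma \ref{lem:C}, there holds for $u\in K_b$ and $v\in\R^N$:
\begin{equation}
\label{strict}
\langle S(u)\,A_1(u)\,v,v\rangle\ge c\,|v|^2-C\,|\pi(u)\,v|^2 \, .
\end{equation}
Integration by parts gives the usual inequality:
\begin{equation}
\label{energy}
c\,\|w(t)\|^2+\int_0^t\langle SA_1w,w\rangle_\partial\le C\,\Big(\|w(0)\|^2+\int_0^t\|w\|^2+\|L_aw\|^2\Big) \, .
\end{equation}
Below, $\partial_x^\gamma$ is a derivative in space and $\partial^\alpha$ is a derivative in space and time.

\begin{proposition}
\label{prop:basic}
For all $t\le T$ and $e\in H^{q+1}(\Omega_T)$, there holds:
\begin{equation}
\label{basic}
\|e(t)\|_{H^q}^2+\sum_{|\gamma|\le q}\int_0^t|\partial_x^\gamma e|_\partial^2\le C\,\Big(\|e(0)\|_{H^q}^2+\int_0^t\|L_ae\|_{H^q}^2+|\pi(a)\,\partial_1^qe|_\partial^2\Big) \, ,
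\end{equation}
where $C$ depends only on $q$, $T$, $K$, $K_b$ and the norm of $a$ in $W^{q,\infty}(\Omega_T)$.
\end{proposition}

\begin{proof}
Let $\NN(t)$ be the bracket in \eqref{basic} plus $\int_0^t\|e\|_{H^q}^2$. By Gronwall's lemma, it is enough to bound the left hand side of \eqref{basic} by $C\,\NN(t)$. The terms of order at most $q-1$ are bounded by integrating $\partial_te=L_ae-\sum_iA_i\,\partial_ie$ in time and by the trace theorem.

For $0\le s\le q$, let $Z_s$ be the collection of the derivatives $\partial_x^\gamma e$ with $|\gamma|=q$ and $\gamma_1=s$. We have $\|L_aZ_s\|\le C\,(\|L_ae\|_{H^q}+\|e\|_{H^q})$. We prove by decreasing induction on $s$ that
\begin{equation}
\label{induc}
\|Z_s(t)\|^2+\int_0^t|Z_s|_\partial^2\le C\,\NN(t) \, .
\end{equation}
For $s=q$, this follows from \eqref{energy} and \eqref{strict}. Let now $s<q$ and $d\ge2$, and let $w=\partial_x^\gamma e$ with $|\gamma|=q-1$ and $\gamma_1=s$. Then $\partial_1w$ is part of $Z_{s+1}$, and the vectors $z:=\nabla_yw$ obtained in this way exhaust $Z_s$. We apply Lemma \ref{lem:key} to the trace of $w$, for which $f=L_aw-A_1\,\partial_1w$. Since $|L_aw|_\partial\le C\,\|L_aw\|_{H^1}$, the induction assumption gives $\int_0^t|f|_\partial^2\le C\,\NN(t)$. Combining \eqref{key} with \eqref{energy} for $z$, and using \eqref{trace}, we get:
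$$
\|z(t)\|^2+\int_0^t|z|_\partial^2\le C\,\NN(t)+C\,\|\partial_1w(t)\|\,\big(\|z(t)\|+\|w(t)\|\big) \, .
$$
Young's inequality and the induction assumption yield \eqref{induc}.
\end{proof}

We next estimate higher derivatives. We let $\nabla$ be the gradient in space and time, and we set $\|e(t)\|_m^2:=\sum_{|\alpha|\le m}\|\partial^\alpha e(t)\|^2$, which is the derivative of $t\mapsto\|e\|_{H^m(\Omega_t)}^2$.

\begin{proposition}
\label{prop:tame}
Let $m\ge q$ and $\tau>0$. For all $t\in[\tau,T]$ and $e\in H^\infty(\Omega_T)$, there holds:
\begin{multline}
\label{tame}
\|e(t)\|_m^2+\sum_{|\alpha|\le m}\int_0^t|\partial^\alpha e|_\partial^2\le C\,\Big(\|e(0)\|_m^2+\|L_ae\|_{H^m(\Omega_t)}^2+\|\pi(a)\,\partial_1^qe\|_{H^{m-q}(\Sigma_t)}^2 \\
+\|e\|_{H^m(\Omega_t)}^2+\|\nabla e\|_{L^\infty(\Omega_t)}^2\,\|a-\ub\|_{H^m(\Omega_t)}^2\Big) \, ,
\end{multline}
where $C$ depends on $m$, $\tau$ and on the same quantities as in Proposition \ref{prop:basic}.
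\end{proposition}

\begin{proof}
Let $\mathcal R$ be the bracket in \eqref{tame}. If $\Phi$ is a smooth function on $\U$, the Gagliardo-Nirenberg-Moser inequalities on $\Omega_t$ give:
\begin{equation}
\label{moser}
\|\partial^\alpha\Phi(a)\,\partial^{\alpha'}e\|_{L^2(\Omega_t)}^2\le C\,\mathcal R \quad\text{if } \alpha\neq0 \, ,\ \alpha'\neq0 \, ,\ |\alpha|+|\alpha'|\le m+1 \, .
\end{equation}
We extend $\pi$ smoothly from a neighborhood of $K_b$ to $\U$. Let $\partial^\alpha$ be a derivative in $(t,y)$ of order at most $m-q$. By \eqref{moser}, $[\partial^\alpha,L_a]\,e$ is $O(\mathcal R^{1/2})$ in $H^q(\Omega_t)$. Likewise $[\partial^\alpha,\pi(a)]\,\partial_1^qe$ is $O(\mathcal R^{1/2})$ in $H^1(\Omega_t)$, hence in $L^2(\Sigma_t)$. Proposition \ref{prop:basic} therefore bounds the traces of $\partial_x^\gamma\partial^\alpha e$ for $|\gamma|\le q$.

On $\Sigma_t$, every derivative of order at most $m$ can be expressed in terms of these ones by using the equation, differentiated at most $m-1$ times. We first trade each $\partial_1$ for derivatives in $(t,y)$, which is possible since $A_1$ is invertible there. We then trade at most $q$ time derivatives for space derivatives. The errors are traces of derivatives of $L_ae$ and of commutators, which are $O(\mathcal R^{1/2})$ in $H^1(\Omega_t)$ by \eqref{moser}. This bounds the second term in \eqref{tame}. The first one is then bounded by applying \eqref{energy} to $\partial^\alpha e$ for all $|\alpha|\le m$.
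\end{proof}

\subsection{Existence of solutions}

Let $\LL:=L_a+E$, where the matrix $E(t,x)$ is bounded with all its derivatives, and let $\beta(t,y)$ be a smooth matrix. By \emph{data} we mean $F\in H^\infty(\Omega_T)$ and $g\in H^\infty(\Sigma_T)$ that vanish for $t\le\tau$, where $\tau>0$. Solutions are also required to vanish for $t\le\tau$.

We use the classical theory of noncharacteristic, maximal strictly dissipative problems, see \cite{rm} and \cite[Chapter 9]{bgs}. It applies thanks to Lemma \ref{lem:C}, and states that for such data the problem $\LL w=F$, $\pi(a)\,(w-g)|_{x_1=0}=0$ has a unique solution in $H^\infty(\Omega_T)$, with
\begin{equation}
\label{classical}
\|w(t)\|_m^2\le C_m\,\big(\|F\|_{H^m(\Omega_t)}^2+\|g\|_{H^m(\Sigma_t)}^2\big) \quad\text{for all $m$ and $t\le T$.}
\end{equation}

\begin{proposition}
\label{prop:linear}
For all data $(F,g)$, there is a unique solution $e\in H^\infty(\Omega_T)$ to
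\begin{equation}
\label{linear}
\LL e=F \, ,\qquad \pi(a)\,(\partial_1^qe+\beta\,e-g)|_{x_1=0}=0 \, .
\end{equation}
\end{proposition}

\begin{proof}
Uniqueness in $H^{q+1}(\Omega_T)$ follows from Proposition \ref{prop:basic} and Gronwall's lemma. It is thus enough to find a solution in $H^m(\Omega_T)$ for each large $m$.

We first solve \eqref{linear} with $\partial_1^q$ replaced by $\PP:=(\partial_1+\theta\Lambda)^q$, where $0<\theta\le1$. The operator $\partial_1+\theta\Lambda$ is inverted by $w\mapsto\int_{-\infty}^{x_1}\ee^{-\theta\Lambda(x_1-x_1')}\,w(x_1')\,{\rm d}x_1'$. Hence $\PP$ is invertible on $H^\infty(\Omega)$, and $\PP^{-1}$ gains $q$ space derivatives. For $w=\PP e$, the modified problem is equivalent to
$$
\LL w=\PP F-[\PP,\LL]\,\PP^{-1}w \, ,\qquad \pi(a)\,(w+\beta\,\PP^{-1}w-g)|_{x_1=0}=0 \, .
$$
The commutator has order $q$ in space and contains no time derivative. So $[\PP,\LL]\,\PP^{-1}$ is bounded on each $H^m(\Omega_t)$, and $w\mapsto\beta\,\PP^{-1}w|_{x_1=0}$ is bounded from $H^m(\Omega_t)$ to $H^m(\Sigma_t)$. By \eqref{classical}, successive approximations converge in every $H^m(\Omega_T)$. The modified problem is therefore solvable in $H^\infty$.

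We now fix $m>q+(d+3)/2$, and set $[e]:=\|e\|_{H^m(\Omega_T)}+\sum_{|\alpha|\le m}\|\partial^\alpha e\|_{L^2(\Sigma_T)}$. If $\LL e=0$ and $e=0$ for $t\le\tau$, then \eqref{tame}, Sobolev's inequality and Gronwall's lemma give
$$
[e]\le C\,\|\pi(a)\,(\partial_1^qe+\beta\,e)\|_{H^{m-q}(\Sigma_T)} \, .
$$
We also have $\|(\PP-\partial_1^q)\,e\|_{H^{m-q}(\Sigma_T)}\le C\,\theta\,[e]$. Both constants are independent of $\theta$. Starting from $e^0=0$, let $e^{k+1}$ solve the modified problem with boundary data $g+(\PP-\partial_1^q)\,e^k$. The differences $d^k:=e^{k+1}-e^k$ satisfy $[d^k]\le C\,\theta\,([d^k]+[d^{k-1}])$. For $\theta$ small, $(e^k)$ converges in $H^m(\Omega_T)$ to a solution of \eqref{linear}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wp}]
We extend $u_0$ by $u_*$ for $x_1>0$ and solve the Cauchy problem. By finite speed of propagation, the solution equals $u_*$ near the boundary on some interval $[0,\tau]$, where it is thus a regular solution. Uniqueness follows by applying \eqref{basic} to the difference of two regular solutions.

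Let $u$ be a regular solution on $[0,T_0]$ with $T_0\ge\tau$. We show that it extends to some $[0,T_0+\sigma]$. Let $u^{[0]}\in\ub+H^\infty$ be any extension of $u$, and define $u^{[k+1]}$ by:
$$
L_{u^{[k]}}\,u^{[k+1]}=0 \, ,\qquad \pi(u^{[k]})\,\partial_1^qu^{[k+1]}|_{x_1=0}=0 \, ,\qquad u^{[k+1]}=u \quad\text{for } t\le T_0 \, .
$$
Proposition \ref{prop:linear}, applied to $u^{[k+1]}-u^{[0]}$, solves this problem provided that $u^{[k]}$ has its values in $K$ and its boundary values in $K_b$. We take for these sets compact neighborhoods of the ranges of $u$ and of its trace. Let $Y_k(t):=\|u^{[k]}-\ub\|_{H^m(\Omega_t)}^2$. For $t\ge T_0$, \eqref{tame} gives:
\begin{equation}
\label{picard}
Y_{k+1}'\le C\,\big(1+Y_{k+1}+\|\nabla u^{[k+1]}\|_{L^\infty(\Omega_t)}^2\,Y_k\big) \, .
\end{equation}
We first fix $m=m_0>q+1+(d+1)/2$, and set $R:=Y_0(T_0)+1$. Assume $Y_k(T_0+\sigma)\le R$. Then $u^{[k]}$ is bounded in $W^{q+1,\infty}$ in terms of $R$, and it satisfies the conditions on its values if $\sigma$ is small. Moreover \eqref{picard} gives $Y_{k+1}'\le C(R)\,(1+Y_{k+1})$. For $\sigma$ small and independent of $k$, we thus get $Y_k(T_0+\sigma)\le R$ for all $k$ by induction.

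For any larger $m$, \eqref{picard} now reads $Y_{k+1}'\le C_m\,(1+Y_{k+1}+Y_k)$, so the sequence is bounded in every $H^m$ on the same interval. Finally, \eqref{basic} shows that $d^k:=u^{[k+1]}-u^{[k]}$ satisfies $\|d^k(t)\|_{H^q}^2\le C\int_0^t\|d^{k-1}\|_{H^q}^2$. Hence the sequence converges, and its limit is the required extension.

This defines $T^*$. Assume that $T^*$ is finite and that none of the three alternatives holds. Then \eqref{tame} with $a=u$ and $e=u-\ub$ bounds $u-\ub$ in every $H^m(\Omega_{T^*})$. So $u$ is regular on $[0,T^*]$ and can be extended, which is a contradiction.

If $u_0=\ub+\eps\,\phi$, then $\tau$ is independent of $\eps$ and $u-\ub=O(\eps)$ in $H^{m_0}(\Omega_\tau)$. As long as $u-\ub$ is smaller than a fixed small constant in $W^{q,\infty}$, \eqref{tame} shows that it is $O(\eps)$ in $H^{m_0}$ on bounded time intervals. The last assertion follows by a continuity argument.
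\end{proof}

\section{Stability estimates for Neumann numerical boundary conditions}
\label{sect:4}

We now prove the discrete counterpart of Proposition \ref{prop:basic}. In this section, $|w_j|^2:=h^{d-1}\sum_y|w(jh,y)|^2$ is the squared norm of a row, $\langle\cdot,\cdot\rangle$ is the associated scalar product, and
$$
\|w\|^2:=h\,\sum_{j\le0}|w_j|^2 \, ,\qquad \|w\|_{H^q_h}^2:=\sum_{|\gamma|\le q}\|D^\gamma w\|^2 \, .
$$
Let $u\in\ub+H^\infty(\Omega_T)$ satisfy $u(\overline{\Omega_T})\subset\U$ and have its boundary values in $\U_b$. We consider the linear scheme:
\begin{equation}
\label{linscheme}
\begin{cases}
e^{n+1}(x)={\displaystyle\sum_\ell}\,\alpha_\ell^n(x)\,e^n(x+h\,\ell)+\Delta t\,F^n(x) \, ,& x_1\le0 \, ,\\
(\delta_1^q\,e^n)_j=0 \, ,& j=1,\dots,p \, .
\end{cases}
\end{equation}
The coefficients may contain a boundary layer. With $B^n:=\sum_\ell\alpha_\ell^n-I$ and some $\mu>0$, we assume that uniformly for $x_1=j\,h\le0$ and $|\gamma|\le q$:
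\begin{equation}
\label{coeff}
\alpha_\ell^n=a_\ell(u(t^n,\cdot))+O(h) \, ,\quad D^\gamma\alpha_\ell^n=O(1) \, ,\quad
D^\gamma B^n=\begin{cases} O(h) \, ,& \gamma\neq q\,\epsilon_1 \, ,\\ O(h+\ee^{-\mu|j|}) \, ,& \gamma=q\,\epsilon_1 \, .\end{cases}
\end{equation}

\begin{theorem}
\label{thm:stab}
Under Assumptions \ref{as:system} and \ref{as:scheme} and under \eqref{coeff}, there is a constant $C$, independent of $h$, such that the solution to \eqref{linscheme} satisfies for $t^n\le T$:
\begin{equation}
\label{stab}
\|e^n\|_{H^q_h}^2+\sum_{n'<n}\Delta t\sum_{|\gamma|\le q}|(D^\gamma e^{n'})_0|^2\le C\,\Big(\|e^0\|_{H^q_h}^2+\sum_{n'<n}\Delta t\,\|F^{n'}\|_{H^q_h}^2\Big) \, .
\end{equation}
\end{theorem}

\begin{proof}
We set
$$
N^n:=\|e^n\|_{H^q_h}^2+\|F^n\|_{H^q_h}^2 \, ,\qquad \NN^n:=\|e^0\|_{H^q_h}^2+h\,\sum_{n'<n}N^{n'} \, .
$$
By the discrete Gronwall lemma, it is enough to bound the left hand side of \eqref{stab} by $C\,\NN^n$. We shall use two elementary facts. First, the ghost rows of $D^\gamma e^n$, $|\gamma|\le q$, are fixed linear combinations of its last interior rows. Second, by the discrete trace inequality, every row of $D^\gamma e^n$ or $D^\gamma F^n$ with $|\gamma|\le q-1$ has a squared norm at most $C\,N^n$.
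\bigskip

$\bullet$ \underline{The estimate without boundary}. We extend $u$ to $x_1>0$, with bounded derivatives and values in a compact subset of $\U$. On the whole grid we define $S^n:=S(u(t^n,\cdot))$ and
$$
\QQ^nw(x):=\sum_\ell a_\ell(u(t^n,x))\,w(x+h\,\ell) \, ,\qquad \mathcal E^n(w):=h\,\sum_{j\le0}\langle S^nw_j,w_j\rangle \, .
$$
We write $\mathcal E^n_\Z(w)$ when the last sum runs over all $j\in\Z$.

We recall the theorem of Lax and Nirenberg \cite{ln}. Let the trigonometric polynomial $\sum_\ell P_\ell(x)\,\ee^{\ii\,\ell\cdot\xi}$ be Hermitian and nonnegative, with coefficients bounded in $C^2$. Then the real part of the operator $w\mapsto\sum_\ell P_\ell(x)\,w(x+h\,\ell)$ is bounded from below by $-C\,h$ on $L^2(\R^d)$. This extends to grid functions, viewed as step functions, and to functions that are periodic in $y$, by means of a slowly varying cutoff. We apply it to $S-Q^*SQ-c\sum_i|1-\ee^{-\ii\xi_i}|^{2r}I$, which is nonnegative for small $c$ by \eqref{dissip}. Commuting shifts with coefficients costs $O(h)$, so we get:
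\begin{equation}
\label{LN}
\mathcal E^{n+1}_\Z(\QQ^nw)+c\,h\,\sum_{j\in\Z}\sum_{i=1}^d|(\delta_i^rw)_j|^2\le(1+C\,h)\,\mathcal E^n_\Z(w) \, .
\end{equation}
\bigskip

$\bullet$ \underline{The equations for the differences}. Let $|\gamma|\le q$. By the discrete Leibniz rule, applying $D^\gamma$ to the sum in \eqref{linscheme} gives
$$
\sum_\ell\alpha_\ell^n(x)\,D^\gamma e^n(x+h\,\ell)+\sum_{0\neq\gamma'\le\gamma}\binom{\gamma}{\gamma'}\sum_\ell D^{\gamma'}\alpha_\ell^n(x)\,D^{\gamma-\gamma'}e^n(x+h\,(\ell-\gamma')) \, .
$$
In the second sum we replace the argument $x+h\,(\ell-\gamma')$ with $x$. This costs $h$ times differences of order at most $|\gamma|$, and the sum over $\ell$ then produces $D^{\gamma'}B^n$. By \eqref{coeff} we obtain on the interior rows:
\begin{equation}
\label{diffeq}
D^\gamma e^{n+1}=\QQ^nD^\gamma e^n+h\,f_\gamma^n+g_\gamma^n \, ,\qquad \|f_\gamma^n\|^2\le C\,N^n \, .
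\end{equation}
The term $g_\gamma^n$ vanishes unless $\gamma=q\,\epsilon_1$, in which case $|(g_\gamma^n)_j|\le C\,\ee^{-\mu|j|}\,(N^n)^{1/2}$. If $|\gamma|\le q-1$, then $f_\gamma^n$ involves only differences of order at most $q-1$, so $|(f_\gamma^n)_0|^2\le C\,N^n$. For such $\gamma$, the relation $\sum_\ell a_\ell=I$ also gives $\|D^\gamma(e^{n+1}-e^n)\|\le C\,h\,(N^n)^{1/2}$. Hence the terms of order at most $q-1$ in \eqref{stab} are bounded by $C\,\NN^n$.

Let $Z_s$ be the collection of the $D^\gamma e$ with $|\gamma|=q$ and $\gamma_1=s$. It remains to prove, by decreasing induction on $s$, that for every integer $I\ge p$:
\begin{equation}
\label{dinduc}
\|Z_s^n\|^2+h\,\sum_{n'<n}\ \sum_{j=-I}^p|(Z_s^{n'})_j|^2\le C_I\,\NN^n \, .
\end{equation}
\bigskip

$\bullet$ \underline{The case $s=q$}. The function $v:=D_1^qe$ vanishes on the ghost rows, and we extend it by zero to all $j\ge1$. Let $\mathcal V^n:=\sum_{j\in\Z}|(\delta_1^rv^n)_j|^2$. Summing $r$ times from the right, we get $|v_j^n|^2\le C\,(1+|j|)^{2r}\,\mathcal V^n$. In the expansion of $\mathcal E^{n+1}(v^{n+1})$ given by \eqref{diffeq}, the terms that contain $g_\gamma^n$ are therefore bounded by $C\,h\,((\mathcal V^nN^n)^{1/2}+N^n)$. Using \eqref{LN} and Young's inequality, we find
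$$
\mathcal E^{n+1}(v^{n+1})-\mathcal E^n(v^n)+c\,h\,\mathcal V^n\le C\,h\,N^n \, ,
$$
and \eqref{dinduc} follows by summation.
\bigskip

$\bullet$ \underline{The induction step: energy balance}. Let $s<q$ and $d\ge2$. Let $w=D^\gamma e$ with $|\gamma|=q-1$ and $\gamma_1=s$. We set $v:=D_1w$, which is part of $Z_{s+1}$, and $z:=(D_iw)_{i\ge2}$. It is enough to prove \eqref{dinduc} for $z$. Omitting the index $n$, we define:
$$
V_I:=\sum_{j=-I}^p|v_j|^2 \, ,\qquad \mathcal Z:=\sum_{j\le0}\sum_{i\ge2}|\delta_i^rz_j|^2 \, ,\qquad \varrho^2:=\sum_{i\ge2}|\delta_iz_0|^2+V_p+N \, .
$$
Observe that $h\,|z_0|^2\le N\le\varrho^2$. Since $\delta_1D_iw=\delta_iv$, we also have
\begin{equation}
\label{rows}
|z_j-z_0|^2\le C_I\,V_I \quad\text{for } -I\le j\le p \, .
\end{equation}

Let $\eps\in(0,1)$ and $\chi_j:=\min(1,\ee^{-\eps(j-p)})$. We extend $z$ by setting $z_j:=\chi_j\,z_p$ for $j>p$. Then $\mathcal E_\Z^n(z)\le C_\eps\,N$, and \eqref{LN}, \eqref{diffeq} give:
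\begin{equation}
\label{balance0}
\mathcal E^{n+1}(z^{n+1})-\mathcal E^n(z^n)+c\,h\,\mathcal Z\le C_\eps\,h\,N+h\,\sum_{j\ge1}\Big(\langle S^nz_j,z_j\rangle-\big\langle S^{n+1}(\QQ^nz)_j,(\QQ^nz)_j\big\rangle\Big) \, .
\end{equation}
From now on, $S$, $A_i$ and $\overline a_l$ are evaluated at $u(t^n,0,y)$. On the row $j\ge1$ this changes the coefficients by $O(j\,h)$. By \eqref{rows}, we have in the norm of the rows:
$$
z_j=\chi_j\,z_0+O(\chi_j\,\varrho) \, ,\qquad (\QQ^nz)_j=\Big(\sum_l\overline a_l\,\chi_{j+l}\Big)\,z_0+O(j\,\chi_j\,\varrho) \, .
$$
For $1\le j<2p$, both $\chi_j\,I$ and $\sum_l\overline a_l\,\chi_{j+l}$ equal $I+O(\eps)$. For $j\ge2p$, \eqref{consist} gives
$$
\sum_l\overline a_l\,\chi_{j+l}=\chi_j\,\big(I+\eps\,\lambda\,A_1+O(\eps^2)\big) \, ,\qquad\text{and}\qquad \sum_{j\ge2p}\chi_j^2=\frac1{2\eps}+O(1) \, .
$$
The sum in \eqref{balance0} is thus at most $-\lambda\,\langle SA_1z_0,z_0\rangle+C\,\eps\,|z_0|^2+C_\eps\,\varrho\,(|z_0|+\varrho)$, and we obtain:
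\begin{equation}
\label{balance}
\mathcal E^{n+1}(z^{n+1})-\mathcal E^n(z^n)+\Delta t\,\langle SA_1z_0,z_0\rangle+c\,h\,\mathcal Z\le C\,\eps\,h\,|z_0|^2+C_\eps\,h\,\varrho^2 \, .
\end{equation}
The constants $c$ and $C$ do not depend on $\eps$.
\bigskip

$\bullet$ \underline{The induction step: the boundary flux}. Write $\ell=(\ell_1,\ell')$. In the norm of the rows we have
$$
w_{\ell_1}(\cdot+h\,\ell')-w_0=h\,\sum_{i\ge2}\ell_i\,D_iw_0+O(h\,\varrho) \, .
$$
Therefore \eqref{diffeq} for $w$ on the row $j=0$, together with \eqref{consist}, gives:
\begin{equation}
\label{bdryeq}
\frac{w_0^{n+1}-w_0^n}{\Delta t}+\sum_{i\ge2}A_i\,D_iw_0^n=O(\varrho^n) \, .
\end{equation}
Applying $\delta_i$, $i\ge2$, to \eqref{bdryeq} shows that $z_0^{n+1}-z_0^n=O(\varrho^n)$.

Let $W$ be the piecewise multilinear interpolant of $(w_0^n)$ in $(t,y)$. In each cell, a first derivative of $W$ is a convex combination of the corresponding difference quotients along the edges. We identify rows with step functions. For $t^n<t<t^{n+1}$, we then get
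$$
|\nabla_yW-z_0^n|_\partial+\Big|\partial_tW+\sum_{i\ge2}A_i(u)\,\partial_iW\Big|_\partial+|W|_\partial\le C\,\varrho^n \, .
$$
Moreover, \eqref{trace} applied to the multilinear interpolant of $w^n$ in $x$ gives $|W(t^n)|_{1/2}^2\le C\,\|v^n\|\,(\|z^n\|+\|w^n\|)$. Lemma \ref{lem:key} and Young's inequality now yield:
\begin{multline}
\label{flux}
c\,\sum_{n'<n}\Delta t\,|z_0^{n'}|^2\le\sum_{n'<n}\Delta t\,\langle SA_1z_0^{n'},z_0^{n'}\rangle+C\,h\sum_{n'<n}(\varrho^{n'})^2 \\
+C\,\|v^n\|\,\big(\|z^n\|+\|w^n\|\big)+C\,\|e^0\|_{H^q_h}^2 \, .
\end{multline}
We sum \eqref{balance} over time, use \eqref{flux}, and fix $\eps$ small enough. The terms $\|v^n\|^2$, $\|w^n\|^2$ and $h\sum_{n'<n}V_p^{n'}$ are already known to be $O(\NN^n)$. We are left with:
\begin{equation}
\label{almost}
\|z^n\|^2+h\,\sum_{n'<n}\big(|z_0^{n'}|^2+\mathcal Z^{n'}\big)\le C\,\NN^n+C\,h\,\sum_{n'<n}\sum_{i\ge2}|\delta_iz_0^{n'}|^2 \, .
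\end{equation}

The last term is absorbed by the dissipation. For any $\eps'>0$, Plancherel's theorem gives $|\delta_iz_0|^2\le\eps'\,|z_0|^2+C_{\eps'}\,|\delta_i^rz_0|^2$. Averaging over the rows $-I<j\le0$ and using \eqref{rows}, we also have
$$
|\delta_i^rz_0|^2\le\frac2I\,\mathcal Z+C_I\,V_I \, .
$$
We choose $\eps'$ small, then $I$ large, and bound the sum of the $V_I^{n'}$ by the induction assumption. The left hand side of \eqref{almost} is then $O(\NN^n)$. Together with \eqref{rows}, this proves \eqref{dinduc} for $z$ and completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sect:5}

\subsection{An approximate solution}

Let $u$ be the regular solution on $[0,T]$. By the proof of Theorem \ref{thm:wp}, it is constant near the corner $\{0\}\times\partial\Omega$. Let $X_\mu$ be the space of sequences, indexed by $j\le0$ or by $j\le p$, such that $\sum_j\ee^{2\mu|j|}\,|U_j|^2<+\infty$. We look for an approximate solution of the form:
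\begin{equation}
\label{ansatz}
\app(t,x)=\sum_{m=0}^Mh^m\,u^{(m)}(t,x)+\sum_{m=q}^Mh^m\,U_j^{(m)}(t,y) \, ,\qquad x=(j\,h,y) \, ,\quad j\le p \, ,
\end{equation}
with $u^{(0)}=u$. The correctors $u^{(m)}$, $m\ge1$, belong to $H^\infty(\Omega_T)$ and vanish at $t=0$ and near the corner. All the $u^{(m)}$ are extended smoothly to $x_1>0$. The profiles $U^{(m)}$ are smooth functions of $(t,y)$ with values in $X_\mu$, and vanish for small $t$. The rate $\mu>0$ may decrease with $m$.

We insert \eqref{ansatz} in \eqref{scheme} and expand in powers of $h$. Consider first the residual that is obtained by ignoring the profiles. By \eqref{consist}, it has no term of order $0$, and its term of order $1$ vanishes because $u$ solves \eqref{system}. Its term of order $m+1\ge2$ vanishes if
\begin{equation}
\label{interior}
\LL\,u^{(m)}=F^{(m)} \, .
\end{equation}
Here $\LL$ is the linearization of \eqref{system} at $u$. The source $F^{(m)}$ depends on $u^{(0)},\dots,u^{(m-1)}$. It belongs to $H^\infty$ and vanishes near the corner, since each of its terms contains a corrector or a derivative of $u$.

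In the rest of the residual, each term contains a profile. There we expand the $u^{(m)}$ at $x_1=0$, which produces powers of $j$ that are absorbed by decreasing $\mu$. We expand \eqref{neumann} in the same way. These expansions start at the order $q$, and their terms of order $m+q$ vanish if
\begin{equation}
\label{layer}
\begin{cases}
U_j^{(m+q)}-{\displaystyle\sum_l}\,\overline a_l(u|_{x_1=0})\,U_{j+l}^{(m+q)}=f_j^{(m)} \, ,& j\le0 \, ,\\
\delta_1^q\,U_j^{(m+q)}=g_j^{(m)}-\partial_1^qu^{(m)}|_{x_1=0} \, ,& j=1,\dots,p \, .
\end{cases}
\end{equation}
We have $f^{(0)}=0$ and $g^{(0)}=0$. For $m\ge1$, $g^{(m)}$ depends on $u^{(0)},\dots,u^{(m-1)}$. The source $f^{(m)}$ depends on these functions, on $U^{(q)},\dots,U^{(m+q-1)}$, and on $u^{(m)}$. A profile carries at least a factor $h^q$ and each derivative carries a factor $h$. Hence $u^{(m)}$ enters $f^{(m)}$ only through its trace, linearly, in a product with $U^{(q)}$.

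By Lemma \ref{lem:layer}, \eqref{layer} has a solution in $X_\mu$ as soon as $\partial_1^qu^{(m)}|_{x_1=0}\in w^*+\CC(u)$, where $w^*$ depends linearly on $(f^{(m)},g^{(m)})$. For $m=0$ this condition is \eqref{limitbc}, and we obtain $U^{(q)}$. For $m\ge1$ it reads
\begin{equation}
\label{corrbc}
\pi(u)\,\big(\partial_1^qu^{(m)}+\beta\,u^{(m)}-g\big)|_{x_1=0}=0 \, ,
\end{equation}
where $\beta$ and $g$ are already known, and $g$ vanishes for small $t$.

We solve \eqref{interior}, \eqref{corrbc} with zero initial data as follows. For small $t$, the solution to the Cauchy problem for \eqref{interior} vanishes near the boundary. We multiply it by a cutoff function of $t$ and subtract it. This leaves data that vanish for small $t$, to which Proposition \ref{prop:linear} applies. We thus obtain $u^{(m)}$, and then $U^{(m+q)}$. All the terms in \eqref{ansatz} are constructed in this way by induction.

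By Taylor's formula, $\app$ satisfies \eqref{neumann} up to $O(h^{M+1})$. We change its ghost values by $O(h^{M+1})$ so that \eqref{neumann} holds exactly. Then $\app(0,\cdot)=u_0$ on the interior rows, and on these rows:
\begin{equation}
\label{residual}
\app(t^{n+1},x)=G\big((\app(t^n,x+h\,\ell))_\ell\big)+R^n(x) \, ,\qquad \|R^n\|\le C\,h^{M+1} \, .
\end{equation}

\subsection{Convergence}

We take $M:=2q+d+3$, and we let $\alpha_\ell^n(x)$ be the derivative of $G$ with respect to the argument of index $\ell$, at the configuration that appears in \eqref{residual}. Let us check \eqref{coeff}. By \eqref{ansatz} we have $\app=u+O(h)$, and for $|\gamma|\le q+1$:
$$
D^\gamma\app=O(1) \quad\text{if } \gamma_1\le q \, ,\qquad D_1^{q+1}\app=O(1+h^{-1}\,\ee^{-\mu|j|}) \, .
$$
The first two conditions in \eqref{coeff} follow. The sum of the partial derivatives of $G$ equals $I$ at constant configurations. So $B^n$ is $h$ times a finite sum of shifts of the $D_i\app$, with coefficients that are smooth functions of shifts of $\app$. This gives the third condition.

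The error $e^n:=u^n-\app(t^n,\cdot)$ vanishes for $n=0$ and satisfies \eqref{linscheme}, where $\Delta t\,F^n$ is the sum of $-R^n$ and of a remainder that is quadratic in $e^n$. We prove by induction that, for $h$ small:
\begin{equation}
\label{boot}
\|e^n\|_{H^q_h}\le h^{M-q-1} \, .
\end{equation}
Assume that \eqref{boot} holds up to the index $n$. Then
\begin{equation}
\label{sup}
\sup_x|e^n(x)|\le C\,h^{-d/2}\,\|e^n\|\le C\,h^{q+2} \, ,
\end{equation}
so $u^{n+1}$ is well defined. For $n'\le n$ we have
$$
\|F^{n'}\|_{H^q_h}\le C\,h^{-q}\,\|F^{n'}\|\le C\,h^{-q-1}\,\big(h^{M+1}+h^{2M-2q-2-d/2}\big)\le C\,h^{M-q} \, .
$$
Theorem \ref{thm:stab} gives $\|e^{n+1}\|_{H^q_h}\le C\,h^{M-q}$, with $C$ independent of $n$ and $h$. This proves \eqref{boot} at the index $n+1$ if $h$ is small. Estimate \eqref{rate} follows from \eqref{sup} and \eqref{ansatz}.

Assume finally that the eigenvalues of $A_1(u)$ are positive on the boundary and that the scheme has order $k$. Then $\pi(u)=0$, so \eqref{corrbc} is empty. By induction on $m$, $F^{(m)}$ and $u^{(m)}$ vanish for $1\le m<k$. Hence $\app=u+O(h^{\min(k,q)})$, and \eqref{sup} completes the proof of Theorem \ref{thm:main}. \qed

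\section{Necessity of the outflow condition}
\label{sect:6}

We first show that \eqref{outflow} characterizes the validity of our estimates.

\begin{proposition}
\label{prop:necessary}
Let $u\in\U\setminus\U_b$ be such that $A_1(u)$ is invertible, and let $T>0$. For the constant coefficients $a=u$ and $\alpha_\ell^n=a_\ell(u)$, neither \eqref{basic}, with any choice of $\pi$, nor \eqref{stab} holds.
\end{proposition}

\begin{proof}
Either estimate implies that smooth functions $e$, with bounded support and $\partial_1^qe|_{x_1=0}=0$, satisfy:
\begin{equation}
\label{nec}
\sum_{|\gamma|=q}\int_0^T|\partial_x^\gamma e|_\partial^2\le C\,\Big(\|e(0)\|_{H^q}^2+\int_0^T\|L_ue\|_{H^q}^2\Big) \, .
\end{equation}
To deduce this from \eqref{stab}, we sample $e$ on the grid and let $h$ tend to $0$. The extrapolated ghost values differ from those of a smooth extension of $e$ by $O(h^{q+1})$, which contributes only $O(h^{1/2})$ to the norm of $F^n$ in $H^q_h$.

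We can assume $S(u)=I$ and work with complex functions. Since \eqref{outflow} fails, there are a unit vector $\omega$, an eigenvalue $\sigma$ of $A(u,\omega)$ with eigenprojector $\Pi$, and ${\bf r}=\Pi\,{\bf r}\neq0$, such that $\Pi\,A_1\,{\bf r}=c_*\,{\bf r}$ with $c_*\le0$. We can then solve $\ii\,(A(u,\omega)-\sigma)\,{\bf r}'=-(A_1-c_*)\,{\bf r}$. By Dirichlet's approximation theorem, there are $\nu\to+\infty$ and $\eta\in\Z^{d-1}$ with $\eta-\nu\,\omega\to0$. For $\phi\in C_c^\infty(\R)$, we set
$$
e:=\ee^{\ii\,(\eta\cdot y-\nu\,\sigma\,t)}\,\big(\phi(x_1-c_*t)\,{\bf r}+\nu^{-1}\,\phi'(x_1-c_*t)\,{\bf r}'\big) \, .
$$
The choice of ${\bf r}'$ gives $\|L_ue\|_{H^q}=o(\nu^q)$. To enforce the boundary condition we subtract $\psi(\nu\,x_1)\,x_1^q\,\partial_1^qe|_{x_1=0}/q!$, where $\psi$ is a cutoff function equal to $1$ near $0$. The derivatives of this correction up to the order $q+1$ are $O(\nu^{1/2})$ in $L^2(\Omega)$, and its traces up to the order $q$ are $O(1)$. Dividing \eqref{nec} by $\nu^{2q}$ and passing to the limit, we get
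$$
\int_0^T|\phi(-c_*t)|^2\,{\rm d}t\le C\int_{-\infty}^0|\phi(x_1)|^2\,{\rm d}x_1 \, .
$$
This is false for $\phi$ supported in $(0,|c_*|\,T)$ if $c_*<0$, and for $\phi$ concentrated near $0$ if $c_*=0$.
\end{proof}

One might hope that without \eqref{outflow} the limit problem only loses finitely many derivatives. For variable coefficients this is not so, even for Thompson's condition.

\begin{proposition}
\label{prop:illposed}
Let $d=3$ and $y=(x_2,x_3)$, and consider the linear symmetric problem:
$$
\partial_tu+\begin{pmatrix}1&0\\0&-1\end{pmatrix}\partial_1u+\begin{pmatrix}0&1\\1&0\end{pmatrix}\big(\partial_2u+\tanh(x_1)\,\partial_3u\big)=0 \, ,\qquad \partial_1u_2|_{x_1=0}=0 \, .
$$
For no $t>0$ and no integer $m$ do its $H^\infty$ solutions satisfy an estimate $\|u(t)\|_{L^2}\le C\,\|u(0)\|_{H^m}$.
\end{proposition}

\begin{proof}
Let $\nu\ge2$ be an integer and let $s>0$. With $X=\nu\,x_1$, we look for a solution
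$$
u=\ee^{\nu\,s\,t+\ii\,(\nu\,x_2+\nu^2x_3)}\,\big(f(X),\ii\,g(X)\big) \, .
$$
Setting ${\sf m}(X):=1+\nu\,\tanh(X/\nu)$, we must solve
$$
f'={\sf m}\,g-s\,f \, ,\qquad g'={\sf m}\,f+s\,g \, ,\qquad g'(0)=0 \, .
$$
As $X\to-\infty$, ${\sf m}$ converges exponentially to $1-\nu\le-1$. The real solutions to the differential system that decay at $-\infty$ thus form a line, which depends continuously on $s$. For a nonzero one, $(g^2-f^2)'=2\,s\,(f^2+g^2)$ shows that $|f|<|g|$. The function $Y:=1+f/g$ takes its values in $(0,2)$. The eigenvectors of the limit matrix give $Y(-\infty)\le2\,s$, and we compute
$$
Y'={\sf m}\,(2-Y)\,Y+2\,s\,(1-Y) \, .
$$
For $X\le-3$ we have ${\sf m}\le-1/2$, so $Y\le4\,s$ there if $s\le1/4$. On $[-3,0]$ we have $Y'\le2\,Y+2\,s$. Hence $Y(0)\le C\,s$ for $s\le1/4$, with $C$ independent of $\nu$.

Since ${\sf m}(0)=1$, the boundary condition reads $s+Y(0)-1=0$. The left hand side is negative for some $s=s_0>0$ that does not depend on $\nu$, and it is positive for $s=1$. It therefore vanishes for some $s\in(s_0,1)$. The corresponding solution satisfies $\|u(t)\|_{L^2}\ge\ee^{s_0\nu t}\,\|u(0)\|_{L^2}$, while the differential system gives $\|u(0)\|_{H^m}\le C_m\,\nu^{2m}\,\|u(0)\|_{L^2}$. We conclude by letting $\nu$ tend to infinity.
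\end{proof}

\appendix
\section{A discrete boundary layer lemma}
\label{appA}

In this appendix we prove Lemma \ref{lem:C}, together with the following result that was used in Section \ref{sect:5}. We write $\delta U_j:=U_j-U_{j-1}$.

\begin{lemma}
\label{lem:layer}
Let $K_b\subset\U_b$ be compact and let $\mu>0$ be small enough. For $u$ near $K_b$, $f\in X_\mu$ and $g=(g_1,\dots,g_p)$, there is a vector $w^*\in\R^N$ such that the problem
\begin{equation}
\label{layerpb}
U_j-\sum_l\overline a_l(u)\,U_{j+l}=f_j \quad (j\le0) \, ,\qquad \delta^qU_j=g_j-w \quad (1\le j\le p) \, ,
\end{equation}
has a solution $U\in X_\mu$ whenever $w\in w^*+\CC(u)$. The vector $w^*$ and the solution $U$ are given by bounded linear maps of $(f,g)$ and of $(f,g,w)$ respectively, which depend smoothly on $u$.
\end{lemma}

\begin{proof}[Proof of Lemmas \ref{lem:C} and \ref{lem:layer}]
Fix $u\in\U_b$, and let $n_+$ and $n_-$ be the numbers of positive and negative eigenvalues of $A_1(u)$. We set $\overline Q(\kappa):=\sum_l\overline a_l\,\kappa^l$, and we identify $\kappa$ with the shift $(V_j)\mapsto(V_{j+1})$. By \eqref{consist},
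$$
I-\overline Q(\kappa)=\lambda\,(1-\kappa^{-1})\,b(\kappa) \, ,
$$
where $b$ is a Laurent polynomial with $b(1)=A_1$. By \eqref{dissip} and the Cauchy-Schwarz inequality:
\begin{equation}
\label{accretive}
{\rm Re}\,\big\langle S\,(I-\overline Q(\ee^{\ii\xi}))\,{\bf r},{\bf r}\big\rangle\ge c\,|1-\ee^{-\ii\xi}|^{2r}\,|{\bf r}|^2 \, .
\end{equation}
In particular $b$ is invertible on the unit circle. For $0<\xi<2\pi$, the eigenvalues of $I-\overline Q(\ee^{\ii\xi})$ lie in the open right half plane. The sum of their arguments tends to $(n_+-n_-)\,\pi/2$ as $\xi\to0$, and to the opposite value as $\xi\to2\pi$. The argument of $1-\ee^{-\ii\xi}$ decreases by $\pi$. Hence the winding number of $\det b$ is $(N-n_++n_-)/2=n_-$.

For $w\in\R^N$ and $\widetilde V\in X_0=\ell^2(\Z_{\le0})$, we extend $\widetilde V$ by $-w$ for $j\ge1$ and set
$$
\mathcal T(w,\widetilde V):=\big((b(\kappa)\,\widetilde V)_j\big)_{j\le0}\in X_0 \, .
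$$
For $w=0$ this is a block Toeplitz operator. It is Fredholm, and its index is the opposite of the winding number of $\det b$, see \cite{bs}. So $\mathcal T$ has index $N-n_-=n_+$. Moreover, $(w,\widetilde V)$ belongs to the kernel of $\mathcal T$ if and only if $V:=w+\widetilde V$ satisfies \eqref{defC}.

Let $V$ satisfy \eqref{defC}, and let $V_j^\eps:=\ee^{\eps j}\,V_j$. By \eqref{accretive} and Plancherel's theorem:
$$
c\,\sum_{j\in\Z}|\delta^rV^\eps_j|^2\le\sum_{j\in\Z}\big\langle S\,((I-\overline Q)\,V^\eps)_j,V_j^\eps\big\rangle=\sum_{j\le0}\ee^{2\eps j}\sum_l(1-\ee^{\eps l})\,\langle S\,\overline a_l\,V_{j+l},V_j\rangle \, .
$$
We let $\eps$ tend to $0$. Since $V_j\to w$ as $j\to-\infty$, \eqref{consist} and Fatou's lemma give:
\begin{equation}
\label{positive}
c\,\sum_{j\in\Z}|\delta^rV_j|^2\le\frac\lambda2\,\langle S\,A_1\,w,w\rangle \, .
\end{equation}
The left hand side is positive unless $V=0$, because $V$ vanishes for $j\ge1$. Therefore $(w,\widetilde V)\mapsto w$ is an isomorphism from $\ker\mathcal T$ onto $\CC(u)$, and $S\,A_1$ is positive definite on $\CC(u)$. This implies $\dim\ker\mathcal T\le n_+$. In view of the index, equality holds and $\mathcal T$ is onto. Its kernel, and hence $\CC(u)$, depends smoothly on $u$. If the $\overline a_l$ commute with $A_1$, then \eqref{defC} splits along the positive and negative spectral subspaces of $A_1$, and \eqref{positive} excludes the latter. This proves Lemma \ref{lem:C}.

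After conjugation by the weight, $\mathcal T:\R^N\times X_\mu\to X_\mu$ becomes an operator on $\R^N\times X_0$ that depends continuously on $(u,\mu)$. For $\mu$ small and $u$ near $K_b$ it is thus onto, with a kernel of dimension $n_+$, which must be the kernel found above. It has the smooth right inverse $\mathcal T^*(\mathcal T\mathcal T^*)^{-1}$.

For $\mu>0$, $\delta$ is invertible on $X_\mu$, by summation from $-\infty$. Let $\widetilde V$ be the restriction of $\delta^qU$ to $j\le0$, and extend $g$ by zero. Then \eqref{layerpb} is equivalent to
$$
\mathcal T(w,\widetilde V)=\big(\lambda^{-1}\,\delta^{q-1}f-b(\kappa)\,g\big)_{j\le0} \, .
$$
The right inverse provides a solution $(w^*,\widetilde V^*)$. We add to it the element of $\ker\mathcal T$ whose first component is the orthogonal projection of $w-w^*$ on $\CC(u)$. This proves Lemma \ref{lem:layer}.
\end{proof}

\end{document}
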